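\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{Closure solvability from three cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether a multiple unicast network is solvable depends only on the closure
operator of an associated digraph. Gadouleau proved that this operator is
solvable over all sufficiently large alphabets if its rank is two, and
linearly solvable over all sufficiently large finite fields if its rank equals
the minimum in-degree. We give a short proof of this theorem from the
definitions. A digraph of rank two has three cycles with no common vertex. We
take three symbols which sum to zero and let a vertex lying on two of the
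cycles send the symbol of the third; all other vertices merely forward or stay
silent. This works over every alphabet, and it needs no reduction of the
digraph, no orthogonal latin squares and no classification of subgraphs.
\end{abstract}

\section{Introduction} \label{sec:intro}

In network coding \cite{ACLY00}, a node may send any function of the symbols
that reach it. A multiple unicast is a network in which every source has its
own destination, and it is solvable if all destinations can recover their
messages simultaneously. Riis \cite{Rii07} turned this into a question about
the digraph $D$ obtained by identifying each source with its destination, and
Gadouleau \cite{Gad13} expressed it in terms of a closure operator $\cl_D$.
The main solvability result in that framework, \cite[Theorem 3]{Gad13}, makes
two claims. If $\cl_D$ has rank two, then it is solvable over every large
enough alphabet. If its rank is the minimum in-degree of $D$, then it is
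linearly solvable over every large enough finite field.

The first claim is the harder one. In \cite{Gad13}, the operator is first
reduced to one in which all singletons are closed, say on $m$ vertices. The
reduced operator is compared with the uniform matroid $U_{2,m}$, which is in
turn solved by $m-2$ mutually orthogonal latin squares. To reach all large
alphabets, one therefore needs the theorem of Chowla, Erd\H{o}s and Straus
\cite{CES60} that such squares exist for all large orders.

The other proofs known to us which cover all large alphabets in fact cover
every alphabet, but they go through long case analyses. For networks with two
sources, Wang and Shroff \cite{WS10} characterise solvability by the overlaps
within two triples of paths. Shenvi and Dey \cite{SD09} obtain codes using
only additions and subtractions by locating a butterfly or one of several
kinds of grail; see also \cite{CLFF10}. The closest work is that of Ong
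\cite{Ong13}, on the corresponding index coding problem. He also considers
three cycles with no common vertex. He then extracts from them a particular
configuration of nine paths, by examining how paths can leave and re-enter one
of the cycles, and designs a code for that configuration.

The point of this paper is that \emph{any} three cycles with no common vertex
carry a solution as they stand, however they are interlaced. Our proof has the
following parts.
\begin{itemize}
  \item The three cycles are found by rerouting a single path. Their existence
  is a theorem of Kosaraju \cite{Kos77}, which we prove in the case we need.
  We claim no novelty for this step: such reroutings are familiar from proofs
  of Menger's theorem, and paths which meet as late as possible are also used
  in \cite{SD09}.

  \item The solution is read off the cycles by one colouring rule. This step
  replaces both the latin squares and the case analyses. Viewing a code for
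  two sources as a colouring is a known idea \cite{FS06, SCFY10}; here the
  cycles themselves supply the colours.

  \item The second claim is Lagrange interpolation. This is the MDS code
  behind the proof in \cite{Gad13}, and we only apply it directly instead of
  through uniform matroids.
\end{itemize}
Thus our contribution is the proof. That small alphabets suffice in rank two
already follows from \cite{SD09, Ong13}.

Section \ref{sec:preliminaries} gives the definitions, and Section
\ref{sec:main} proves the theorem. Section \ref{sec:applications}, which the
proof does not use, translates it to networks and to index coding.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Digraphs and their closure operators}

Let $D$ be a digraph on a set $V$ of $n$ vertices, possibly with loops, and
let $v^-$ be the set of in-neighbours of $v$. Cycles are directed and may have
length one or two. If $u$ and $v$ lie on a cycle $C$, then $C[u,v]$ is the
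path from $u$ to $v$ along $C$. A \emph{feedback vertex set} is a set of
vertices meeting every cycle.

For $X \subseteq V$, put $c_D(X) = X \cup \{v : v^- \subseteq X\}$ and
$\cl_D(X) = c_D^n(X)$. The \emph{rank} of $\cl_D$ is the least size of a set
$X$ with $\cl_D(X) = V$. These sets $X$ are exactly the feedback vertex sets.
Indeed, if $D - X$ is acyclic, then its vertices can be added one by one in
topological order, whereas a cycle which avoids $X$ also avoids $c_D(X)$.

\subsection{Closure solvability}

Let $\cl_D$ have rank $r$ and let $A$ be a finite alphabet with $|A| \ge 2$.
Given maps $f_v : A^r \to A$ for $v \in V$, write $f_X = (f_v)_{v \in X}$. The
family $f$ is a \emph{solution} over $A$ if $f_V$ is injective and $f_X$
determines $f_{\cl_D(X)}$ for every $X \subseteq V$. (In \cite{Gad13} the same
definition is phrased with the partitions of $A^r$ into the fibres of these
maps.) Equivalently:
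\begin{itemize}
  \item[(a)] $f_{v^-}$ determines $f_v$ for every $v \in V$;
  \item[(b)] $f_V$ is injective.
\end{itemize}
Condition (a) is necessary since $v \in \cl_D(v^-)$. Conversely, it implies
that $f_X$ determines $f_{c_D(X)}$, and hence $f_{\cl_D(X)}$ by iteration. We
say that $v$ \emph{sends} $f_v(x)$ and \emph{receives} $f_{v^-}(x)$.

\section{Main results} \label{sec:main}

\subsection{Three cycles}

\begin{lemma}[Kosaraju] \label{lem:cycles}
If $\cl_D$ has rank two, then $D$ has three cycles, not necessarily distinct,
such that no vertex lies on all three.
\end{lemma}

\begin{IEEEproof}
Let $\{s,t\}$ be a feedback vertex set. Order $V$ by putting $s$ and $t$
first, followed by a topological order of $D - \{s,t\}$. Then every arc which
does not enter $s$ or $t$ is increasing. Since the rank is two, each vertex is
avoided by some cycle.

Suppose that any three cycles have a common vertex. Choose a cycle $P$
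avoiding $t$ and a cycle $Q$ avoiding $s$ so that $w = \min (P \cap Q)$ is as
large as possible. Then $s \in P$ and $t \in Q$, so the set
$$
  B = \{v \in P \cup Q : v < w\}
$$
contains $s$ and $t$, and thus meets every cycle. Take a cycle $R$ avoiding
$w$ and a vertex $z \in P \cap Q \cap R$; note that $z > w$. Walk backwards
along $R$ from $z$ until first reaching a vertex $y \in B$. By symmetry, we
may assume $y \in P$.

Let $P'$ consist of $P[s,y]$, $R[y,z]$ and $P[z,s]$. Only its last arc enters
$\{s,t\}$, so its vertices increase until it returns to $s$, and it is a cycle
avoiding $t$. None of its three pieces contains a vertex $u \in Q$ with
$u \le w$. For the two pieces of $P$, this is because they miss
$w = \min(P \cap Q)$. For the interior of $R[y,z]$, it is because it misses
$B \cup \{w\}$. Hence $\min(P' \cap Q) > w$, a contradiction.
\end{IEEEproof}

\subsection{Solvable digraphs}

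The following is \cite[Theorem 3]{Gad13}, with no restriction on the alphabet
in the first claim and an explicit bound in the second.

\begin{theorem} \label{th:main}
Let $D$ be a digraph on $n$ vertices and let $r$ be the rank of $\cl_D$.
\begin{enumerate}
  \item If $r = 2$, then $\cl_D$ is solvable over every alphabet. For an
  alphabet of size $q$, the solution can be taken linear over $\mathbb{Z}_q$.

  \item If the minimum in-degree of $D$ is $r$, then $\cl_D$ has a linear
  solution over $\mathbb{F}_q$ for every prime power $q \ge n$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
1) Identify $A$ with $\mathbb{Z}_q$. For $x = (x_1,x_2) \in A^2$ put
$x_3 = -x_1-x_2$, so that any two of $x_1, x_2, x_3$ determine all three.

Let $C_1, C_2, C_3$ be given by Lemma \ref{lem:cycles}. Call a vertex
\emph{shared} if it lies on two of these cycles, and colour it with the index
of the third. Give every other vertex of $C_i$ the colour of the nearest
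shared vertex behind it on $C_i$; if $C_i$ has no shared vertex, give all its
vertices one colour from $\{1,2,3\} \setminus \{i\}$. By construction,
\begin{equation} \label{eq:colour}
  \text{the colour $i$ does not appear on $C_i$.}
\end{equation}
Let the vertices of colour $j$ send $x_j$, and let the uncoloured vertices
send $0$.

Condition (a) is clear at a vertex which is not shared, for it sends either
$0$ or the same symbol as its predecessor on its cycle. A shared vertex, say
on $C_1$ and $C_2$, has to send $x_3$. By (\ref{eq:colour}), it receives $x_2$
or $x_3$ along $C_1$, and $x_1$ or $x_3$ along $C_2$. So it receives either
$x_3$ itself or both $x_1$ and $x_2$, and (a) holds. By (\ref{eq:colour})
again, at least two colours appear, which gives (b).

2) Choose distinct elements $\alpha_v \in \mathbb{F}_q$ for $v \in V$.
Identify $\mathbb{F}_q^r$ with the space of polynomials $p$ of degree less
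than $r$, and let $v$ send $p(\alpha_v)$, which is linear in $p$. Every vertex
receives the values of $p$ at $r$ or more distinct points, and these determine
$p$. This gives both (a) and (b).
\end{IEEEproof}

\begin{example}
The digraph of the butterfly network is the complete digraph on $\{1,2,3\}$.
Let $C_i$ be the cycle of length two which avoids $i$. Then the vertex $i$ has
colour $i$, and we recover the usual code $(x_1,\, x_2,\, -x_1-x_2)$.
\end{example}

\section{Applications} \label{sec:applications}

\subsection{Network coding solvability}

Let $N$ be an acyclic network with sources $s_1,\ldots,s_r$ of in-degree zero
and destinations $d_1,\ldots,d_r$ of out-degree zero. Each node puts one and
the same symbol on all its outgoing links; $s_i$ sends $x_i$, and $d_i$ must
recover $x_i$. Form $D$ by identifying $s_i$ and $d_i$ into a vertex $i$, for
each $i$. The link between $N$ and $D$ is \cite[Theorem 1]{Gad13}, and we
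include the standard argument for completeness.

\begin{proposition} \label{prop:network}
There is a solution for $N$ over $A$ exactly when $\cl_D$ is of rank $r$ and
admits a solution over $A$.
\end{proposition}

\begin{IEEEproof}
As $N$ is acyclic, $S = \{1,\ldots,r\}$ is a feedback vertex set of $D$, and a
solution for $N$ amounts to maps $f_v : A^r \to A$ which satisfy (a) and
$f_S(x) = x$. Such maps satisfy (b). Hence $f_X$ is injective whenever
$\cl_D(X) = V$, which forces $|X| \ge r$. So the rank is $r$ and $f$ solves
$\cl_D$.

Conversely, let $\cl_D$ have rank $r$ and a solution $f$. Since
$\cl_D(S) = V$, the map $f_S$ is injective, so it is a permutation of $A^r$.
The maps $f_v \circ f_S^{-1}$ then solve $N$.
\end{IEEEproof}

Together with Theorem \ref{th:main}, this yields the criterion for two
sources.

\begin{corollary}
Let $r = 2$ and let $A$ be any alphabet. Then $N$ is solvable over $A$ if and
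only if each vertex of $D$ is avoided by some cycle.
\end{corollary}

\subsection{Index coding}

In index coding on a loopless digraph $D$, a sender holds $a \in A^V$ and
broadcasts one word, from which each receiver $v$, who knows $a_{v^-}$, must
recover $a_v$. The main case of \cite[Theorem 1]{Ong13} is the following
statement.

\begin{corollary}[Ong]
If a minimum feedback vertex set of $D$ has size two, then $D$ has a linear
index code of length $n-2$ over $\mathbb{Z}_q$ for every $q \ge 2$.
\end{corollary}

\begin{IEEEproof}
Let $S$ be such a set and let $f$ be the linear solution from Theorem
\ref{th:main}. As above, $f_S$ is a permutation of $\mathbb{Z}_q^2$. The
sender computes $x = f_S^{-1}(a_S)$ and broadcasts $a - f_V(x)$, omitting the
two coordinates in $S$, which are zero. Receiver $v$ deduces $f_{v^-}(x)$ from
$a_{v^-}$, then $f_v(x)$ by (a), and hence $a_v$.
\end{IEEEproof}

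\end{document}
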